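\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Prob}{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cont}[3]{[#1\prec\dot{#2}]_{#3}}
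\newcommand{\avoid}[2]{[#1\prec\dot{\phi}\pitchfork #2]_{\Phi}}

\title{A Fourier-analytic proof of the Bader--Onn formula
for the Grassmann representation of $\GL_n(\OO)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Onn expressed the double coset basis of the Hecke algebra of a
non-archimedean Grassmannian in terms of its minimal idempotents. We give a
short, self-contained proof of their formula. For each finite $\OO$-module we
write down a character sum on the Grassmannian, and verify that it is an
eigenfunction of the whole Hecke algebra. The verification produces the
eigenvalues. The commutativity and the cellular structure of the algebra, on
which the original argument rests, follow as consequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}
Fix a non-archimedean local field $F$. Write $\OO$ for its valuation ring,
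$\m=(\varpi)$ for the maximal ideal, and $\Fq=\OO/\m$ for the residue field.
Throughout, $1\le m\le n/2$. The compact group $\GL_n(\OO)$ acts on the space
$\Scal(\Gr(m,n,F))$ of locally constant functions on the Grassmannian. The
integral operators with locally constant invariant kernels form the Hecke
algebra $\HH_m$ of this representation. It contains two natural families
indexed by the set $\La_m$ of partitions with at most $m$ parts: the
\emph{geometric} elements, whose kernels are indicators of open orbits, and the
minimal idempotents. The main theorem of Bader and Onn \cite{BO2} expresses the
first family through the second, by way of an intermediate \emph{cellular}
family. We reprove it here as Theorem~\ref{main}.

The difficulty lies in finding the eigenvalues of the cellular operators. Such
an operator acts on functions on the free rank $m$ submodules of
$E=(\OO/\m^\ell)^n$ by two successive summations: over the free modules which
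contain a given submodule $u$, and over the $u$ of a fixed type inside a given
free module. Take a finite module $M$ and a function $h$ on $\Hom(M,E)$, and put
\[
H(u)=\sum_{a:M\to u}h(a)\qquad(u\subset E).
\]
If $h$ is supported on \emph{injections} $M\to E$, then the second summation
visibly multiplies $H$ by a constant. Our key observation
(Lemma~\ref{key}) is that the first summation does the same when the Fourier
transform of $h$ is supported on \emph{surjections} $E\to M$. A function with
both properties is easy to write down. This gives one eigenfunction for each
type of $M$, which is enough to diagonalize the algebra.

\subsection{Context of the problem}
The decomposition of the Grassmann representation is due to Hill \cite{Hill}.
The cellular basis and the formula proved below come from \cite{BO1,BO2}. The
formula enters the comparison of real, $p$-adic and quantum Grassmannians in
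\cite{Onn}, and it is an input to Lavi's recent computation of the spectra of
free projective geometries \cite{Lavi}.

The only earlier proof known to us is that of \cite{BO2}. It begins with the
theorem of \cite{Hill,BO1} that the cellular elements span a system of ideals.
It then finds their eigenvalues by an induction along a chain of module types.
The inductive step needs several lemmas on sums and intersections of
submodules, and the base of the induction is the rectangular case, which is
taken from \cite[Theorem~6]{BO1}. The geometric elements are recovered from the
cellular ones by means of Euler characteristics of flag complexes and Hall
polynomials. We use none of these results. Besides linear algebra over
$\OO/\m^\ell$, we need only orthogonality of characters and the $q$-binomial
theorem, and all types are treated at once.

Several ingredients have precedents. The classification of pairs of free
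modules in Lemma~\ref{orbits} follows \cite{BO2}, and the count in
Lemma~\ref{count} is classical, see \cite{Butler}. The case $\ell=1$ of the
theorem goes back to Delsarte \cite{D1,D2} and Dunkl \cite{Dunkl}, and forming
eigenfunctions by summing over subobjects is the idea of Delsarte's discrete
harmonics. The characters we use are those of the bilinear forms scheme
\cite{D3}. For $\ell=1$, Srinivasan \cite{Sri} builds eigenvectors recursively
from characters of an abelian group. Relatives of the inversion in
\S\ref{sec:cg} occur in the moment problem for abelian $p$-groups, see
\cite{VP}. We have not found Lemma~\ref{key}, or its use with the two support
conditions, in the literature.

\subsection{Content of the paper}
Section~\ref{sec:hecke} sets up the finite Hecke algebras. In
Section~\ref{sec:cg} the geometric basis is written in terms of the cellular
one. Section~\ref{sec:ce} is the heart of the proof: it constructs the
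eigenfunctions and computes the eigenvalues. Section~\ref{sec:limit} passes to
$\Gr(m,n,F)$ and states the main theorem, and Section~\ref{sec:remarks}
contains closing remarks.

\section{The Hecke algebra at a finite level}\label{sec:hecke}

Fix $\ell\ge1$, and put $R=\OO/\m^\ell$, $E=R^n$, $G=\GL(E)$ and $d=n-m$. A
module has \emph{type} $\la$ if it is isomorphic to
$\OO_\la=\bigoplus_i\OO/\m^{\la_i}$, and $\tau(u)$ denotes the type of $u$. We
write $\la\le\eta$ for inclusion of Young diagrams, which holds exactly when
$\OO_\la$ embeds in $\OO_\eta$. The conjugate partition is $\la'$, so that
$\OO_\la/\m\OO_\la$ has dimension $\la'_1$. Put
\[
\phi=(\ell^m),\quad \Phi=(\ell^n),\quad |\la|=\sum_i\la_i,\quad
n(\la)=\sum_i\binom{\la'_i}{2},\quad
\langle\la,\eta\rangle=\sum_i\la_i\eta_i .
\]
Our $q$-numbers are
\[
[a]=1-q^{-a},\qquad [a]!=[1][2]\cdots[a],\qquad
\qb{a}{k}=\frac{[a]!}{[k]!\,[a-k]!},\qquad s_k(a)=\frac{[a]!}{[a-k]!},
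\]
for $0\le k\le a$, with $[0]!=1$. Thus $s_k(a)$ is the probability that a
uniformly random $k\times a$ matrix over $\Fq$ has rank $k$.

\subsection{Submodules and orbits}

\begin{Lem}\label{basis}
Let $V$ be a free $R$-module of finite rank, and let
$z=Rz_1\oplus\dots\oplus Rz_r\subset V$ with $Rz_i\simeq\OO/\m^{\la_i}\ne0$.
Then $V$ has a basis $(v_i)$ with $z_i=\varpi^{\ell-\la_i}v_i$ for $i\le r$.
Consequently, an isomorphism between submodules of two free modules of the same
rank extends to an isomorphism of the free modules.
\end{Lem}

\begin{proof}
As $\varpi^{\la_i}z_i=0$, we can write $z_i=\varpi^{\ell-\la_i}v_i$. The
elements $\varpi^{\ell-1}v_i=\varpi^{\la_i-1}z_i$ are linearly independent over
$\Fq$. Hence the $v_i$ are linearly independent modulo $\m$, and can be
completed to a basis. For the last assertion, apply this to the $z_i$ and to
their images, and map one basis to the other.
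\end{proof}

Let $X$ be the set of free submodules of rank $m$ in $E$.

\begin{Lem}\label{orbits}
The map $(x,y)\mapsto\tau(x\cap y)$ identifies the $G$-orbits on $X\times X$
with the partitions $\la\le\phi$.
\end{Lem}

\begin{proof}
By Lemma~\ref{basis}, an isomorphism $x\cap y\to x'\cap y'$ extends to
isomorphisms $x\to x'$ and $y\to y'$. Together they define an isomorphism
$x+y\to x'+y'$, which extends to an element of $G$. To realize $\la$, take a
basis $(v_i)$ of $E$, and let $x$ and $y$ be spanned by the $v_i$ and by the
$v_i+\varpi^{\la_i}v_{m+i}$ respectively, for $i\le m$.
\end{proof}

Let $\binom{\eta}{\la}$ be the number of submodules of type $\la$ in
$\OO_\eta$. It vanishes unless $\la\le\eta$.

\begin{Lem}\label{count}
For $\la\le\eta$,
\[
\binom{\eta}{\la}=q^{\langle\eta'-\la',\la'\rangle}\prod_{i\ge1}
\frac{[\eta'_i-\la'_{i+1}]!}{[\eta'_i-\la'_i]!\,[\la'_i-\la'_{i+1}]!}.
\]
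\end{Lem}

\begin{proof}
There are $q^{\langle\eta',\la'\rangle}$ homomorphisms
$\OO_\la\to z=\OO_\eta$. Choose one at random, and let $z_j$ be the image of
the $j$-th generator. The map is injective exactly when the elements
$\varpi^{\la_j-1}z_j$ are linearly independent. The $j$-th of them is uniformly
distributed in the $\m$-torsion of $\m^{\la_j-1}z$. This space has dimension
$\eta'_{\la_j}$ and contains the preceding $j-1$ elements. So the probability
of being injective is
\[
\prod_{j\le\la_1'}[\eta'_{\la_j}-j+1]=
\prod_{i\ge1}\frac{[\eta'_i-\la'_{i+1}]!}{[\eta'_i-\la'_i]!}.
\]
Divide the number of injections by the number of automorphisms of $\OO_\la$,
which is the case $\eta=\la$.
\end{proof}

\subsection{The geometric and cellular bases}
Let $\HH_\phi=\End_G(\C(X))$. For $\la\le\phi$ define
$\gb_\la,\cb_\la\in\HH_\phi$ by
\[
\gb_\la f(x)=\sum_{\substack{y\in X\\ \tau(x\cap y)=\la}}f(y),\qquad
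\cb_\la f(x)=\sum_{\substack{u\subset x\\ \tau(u)=\la}}\
\sum_{\substack{y\in X\\ y\supset u}}f(y).
\]
The $\gb_\la$ form a basis of $\HH_\phi$ by Lemma~\ref{orbits}. The $(x,y)$
entry of $\cb_\la$ counts submodules of type $\la$ in $x\cap y$, so
\begin{equation}\label{cg}
\cb_\la=\sum_{\la\le\eta\le\phi}\binom{\eta}{\la}\gb_\eta .
\end{equation}
This relation is unitriangular, and therefore the $\cb_\la$ form a basis too.

\section{Transition matrix: geometric and cellular bases}\label{sec:cg}

Write $\ka\ge\la\ge\m\ka$ if $\ka'_i\ge\la'_i\ge\ka'_{i+1}$ for all $i\ge1$,
and in this case put
\begin{equation}\label{mu}
\hat\mu(\la,\ka)=(-1)^{|\ka|-|\la|}q^{n(\ka)-n(\la)}
\prod_{i\ge1}\qb{\ka'_i-\ka'_{i+1}}{\ka'_i-\la'_i}.
\end{equation}

\begin{Pro}\label{gc}
For $\la\le\phi$ we have $\gb_\la=\sum_\ka\hat\mu(\la,\ka)\,\cb_\ka$, the sum
being over the $\ka\le\phi$ with $\ka\ge\la\ge\m\ka$.
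\end{Pro}

\begin{proof}
By \eqref{cg} we must show that
$\sum_\ka\hat\mu(\la,\ka)\binom{\eta}{\ka}=\delta_{\la\eta}$ for
$\eta\le\phi$. This is clear unless $\la<\eta$, so assume $\la<\eta$. The
columns of $\ka$ then range independently over the intervals
\[
\la'_i\le\ka'_i\le\min(\eta'_i,\la'_{i-1})\qquad(\la'_0=\infty).
\]
When Lemma~\ref{count} is substituted, the factorials $[\ka'_i-\ka'_{i+1}]!$
cancel, and the summand becomes
\[
\prod_{i\ge1}
\frac{(-1)^{\ka'_i-\la'_i}\,
q^{\binom{\ka'_i}{2}-\binom{\la'_i}{2}+(\eta'_i-\ka'_i)\ka'_i}}
{[\ka'_i-\la'_i]!\,[\eta'_i-\ka'_i]!}\cdot
\frac{[\eta'_i-\ka'_{i+1}]!}{[\la'_i-\ka'_{i+1}]!}.
\]
Let $i$ be the first index with $N=\eta'_i-\la'_i>0$. By minimality,
$j=\ka'_i-\la'_i$ runs over all of $0,\dots,N$, and if $i>1$ the second
fraction in the $(i-1)$-st factor equals $1$. Hence $j$ enters only through the
first fraction of the $i$-th factor. With the other columns fixed, the sum over
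$j$ is a multiple of
\[
\sum_{j=0}^N(-1)^jq^{\binom j2+j(N-j)}\qb Nj=\prod_{t=0}^{N-1}(1-q^t)=0,
\]
by the $q$-binomial theorem.
\end{proof}

\section{Transition matrix: cellular basis and idempotents}\label{sec:ce}

\subsection{Eigenfunctions}
Let $\ka,\nu\le\phi$, and put $r=\ka'_1$ and $k=\nu'_1$. Following \cite{BO2},
we use three numbers, which are well defined by Lemma~\ref{basis}.
\begin{itemize}
\item $\cont{\nu}{\ka}{\phi}$ counts the submodules of type $\ka$ in a module
of type $\phi$ which contain a given submodule of type $\nu$. It is nonzero
exactly when $\nu\le\ka$.
\item $\cont{\ka}{\phi}{\Phi}$ counts the $y\in X$ which contain a given
$u\subset E$ of type $\ka$.
\item $\avoid{\ka}{\nu}$ counts those of these $y$ which satisfy $y\cap z=0$,
where $z\subset E$ is a given submodule of type $\nu$ with $u\cap z=0$.
\end{itemize}

\begin{The}\label{ce}
The algebra $\HH_\phi$ has a basis of pairwise orthogonal minimal idempotents
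$\eb_\nu$ $(\nu\le\phi)$ such that
\[
\cb_\ka=\sum_{\nu\le\ka}A_{\ka\nu}\,\eb_\nu,\qquad
A_{\ka\nu}=\cont{\nu}{\ka}{\phi}\,\avoid{\ka}{\nu}.
\]
\end{The}

Fix an additive character $\psi$ of $R$ which is nontrivial on the minimal
ideal $\m^{\ell-1}R$, hence on every nonzero ideal. For a finite $R$-module $N$
and a linear form $L:N\to R$, the sum of $\psi\circ L$ over $N$ is $|N|$ if
$L=0$, and is $0$ otherwise. The module $N^*=\Hom(N,R)$ has $|N|$ elements and
separates the points of $N$, as one sees on cyclic modules. Therefore
\begin{equation}\label{orth}
\sum_{w\in N}\psi(\alpha(w))=|N|\,\one_{\alpha=0},\qquad
\sum_{\alpha\in N^*}\psi(\alpha(w))=|N|\,\one_{w=0}.
\end{equation}

Let $M=\OO_\nu$. For $a:M\to E$, $b:E\to M$ and a submodule $u\subset E$, put
\[
\chi_b(a)=\psi(\tr(ab)),\qquad S_b(u)=\sum_{a\in\Hom(M,u)}\chi_b(a).
\]
If $(v_i)$ is a basis of $E$ and $a_i\in M^*$ are the coordinates of $a$, then
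$\chi_b(a)=\prod_i\psi(a_i(bv_i))$.

\begin{Lem}\label{key}
Let $u\subset E$ have type $\ka$, and let $b:E\to M$ be onto. Then the average
of $S_b(y)$ over the $y\in X$ which contain $u$ is
\[
\frac{s_k(d)}{s_k(n-r)}\,S_b(u).
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{basis} we may write $u=\bigoplus_{i=1}^n\varpi^{\ell-\ka_i}Rv_i$,
where $(v_i)$ is a basis of $E$ and $\ka_i=0$ for $i>r$. A map $a$ lands in $u$
exactly when each $a_i$ vanishes on $\varpi^{\ka_i}M$. Applying \eqref{orth} to
the modules $M/\varpi^{\ka_i}M$ gives
\begin{equation}\label{S}
S_b(u)=|M|^n\prod_{i=1}^n
\frac{\one_{bv_i\in\varpi^{\ka_i}M}}{|\varpi^{\ka_i}M|}.
\end{equation}
The special case $\ka=\phi$ says that $S_b(y)=|M|^m\,\one_{b(y)=0}$ for
$y\in X$. So we need the probability that a random $y\supset u$ lies in
$\ker b$.

Choose $P$ uniformly among all maps $E\to R^d$ which vanish on $u$. Its columns
$Pv_i$ are independent and uniform in $\varpi^{\ka_i}R^d$. Modulo $\m$, the
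first $r$ columns vanish and the others form a uniform $d\times(n-r)$ matrix.
Hence the event $\Omega$ that $P$ is onto has probability $s_d(n-r)$. Every
$y\in X$ is the kernel of $|\GL_d(R)|$ surjections $E\to R^d$. So, given
$\Omega$, the module $\ker P$ is uniform among the $y\in X$ containing $u$.

If $P$ is onto, then $b(\ker P)=0$ exactly when $b=\beta P$ for some
$\beta:R^d\to M$, and such a $\beta$ is unique and onto. By Nakayama's lemma
there are $|M|^ds_k(d)$ surjections $\beta$. Fix one of them. It maps
$\varpi^{\ka_i}R^d$ onto $\varpi^{\ka_i}M$, so the $\beta Pv_i$ are independent
and uniform in $\varpi^{\ka_i}M$. Comparing with \eqref{S}, we get
\[
\Pr(\beta P=b)=|M|^{-n}S_b(u).
\]
Next choose a basis of $R^d$ whose last $d-k$ vectors lie in $\ker\beta$. To
find one, take a basis whose first $k$ vectors map to generators of $M$, and
subtract combinations of these from the others. In this basis the rows of $P$
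are independent and uniform among the linear forms vanishing on $u$. The event
$\beta P=b$ involves only the first $k$ rows. It forces them to be linearly
independent modulo $\m$, because $b$ has rank $k$ modulo $\m$. If this event is
possible at all, it follows that
\[
\Pr(\Omega\mid\beta P=b)=s_{d-k}(n-r-k)=\frac{\Pr(\Omega)}{s_k(n-r)}.
\]
Summing over $\beta$, we find that the required average is
\[
|M|^m\,\Pr\bigl(b(\ker P)=0\mid\Omega\bigr)
=|M|^m\cdot|M|^ds_k(d)\cdot\frac{|M|^{-n}S_b(u)}{s_k(n-r)}.
\]
Since $m+d=n$, this is the assertion.
\end{proof}

The constant in the lemma has a combinatorial meaning.

\begin{Lem}\label{transversal}
$\displaystyle\avoid{\ka}{\nu}=\cont{\ka}{\phi}{\Phi}\,
\frac{s_k(d)}{s_k(n-r)}$.
\end{Lem}

\begin{proof}
Keep $P$ and $\Omega$ as above. By Lemma~\ref{basis}, applied to $u\oplus z$,
we may assume that $z=\bigoplus_{j\le k}\varpi^{\ell-\nu_j}Rv_{r+j}$. Then
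$z\cap\ker P=0$ exactly when the columns $Pv_{r+1},\dots,Pv_{r+k}$ are linearly
independent modulo $\m$, which has probability $s_k(d)$. Given such columns,
$\Omega$ has probability $s_{d-k}(n-r-k)=\Pr(\Omega)/s_k(n-r)$. Thus
$\Pr(z\cap\ker P=0\mid\Omega)=s_k(d)/s_k(n-r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ce}]
Write $E=x_0\oplus x_1$ with $x_0\in X$. As $k\le m\le d$, there are an
injection $\iota:M\to x_0$ and a surjection $\sigma:x_1\to M$. For $a:M\to E$
with components $a^0:M\to x_0$ and $a^1:M\to x_1$, put
\[
h(a)=\one_{a^0=\iota}\;\psi\bigl(\tr(a^1\sigma)\bigr)
=|M|^{-m}\sum_{\substack{b:E\to M\\ b|_{x_1}=\sigma}}
\overline{\chi_b(\iota)}\,\chi_b(a).
\]
The two expressions agree by \eqref{orth}. For $u\subset E$ let
$H(u)=\sum_{a\in\Hom(M,u)}h(a)$, and let $f_\nu$ be the restriction of $H$ to
$X$. It is nonzero, since $f_\nu(x_0)=h(\iota)=1$.

The second expression for $h$ shows that $H$ is a linear combination of
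functions $S_b$ with $b$ onto. By Lemmas~\ref{key} and~\ref{transversal}, for
every $u$ of type $\ka$,
\[
\sum_{y\in X,\ y\supset u}H(y)=\avoid{\ka}{\nu}\,H(u).
\]
The first expression shows that $h$ is supported on injections, whose images
have type $\nu$. Interchanging two summations gives, for every $x\in X$,
\[
\sum_{u\subset x,\ \tau(u)=\ka}H(u)=\cont{\nu}{\ka}{\phi}\,H(x).
\]
Together these identities say that
\[
\cb_\ka f_\nu=A_{\ka\nu}f_\nu\qquad\text{for all }\ka,\nu\le\phi .
\]

The $\cb_\ka$ span $\HH_\phi$, so $\HH_\phi$ acts on the line $\C f_\nu$
through a homomorphism $\theta_\nu:\HH_\phi\to\C$ with
$\theta_\nu(\cb_\ka)=A_{\ka\nu}$. Now $A_{\ka\nu}\neq0$ exactly when
$\nu\le\ka$, so the matrix $(A_{\ka\nu})$ is triangular and invertible. Hence
$(\theta_\nu)_{\nu\le\phi}$ is an isomorphism of algebras from $\HH_\phi$ onto
$\prod_{\nu\le\phi}\C$. Let $\eb_\nu$ correspond to the $\nu$-th coordinate
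vector.
\end{proof}

\begin{Rem}\label{label}
By triangularity, $\{\cb_\ka\}_{\ka\le\nu}$ and $\{\eb_\ka\}_{\ka\le\nu}$ have
the same span, and so do $\{\cb_\ka\}_{\ka<\nu}$ and $\{\eb_\ka\}_{\ka<\nu}$.
Both spans are therefore ideals, and $\eb_\nu$ is the idempotent attached to
their one-dimensional quotient. This is how $\eb_\nu$ is defined in \cite{BO2},
so the two labelings agree.
\end{Rem}

\subsection{The coefficients in closed form}

\begin{Pro}\label{closed}
For $\nu\le\ka\le\phi$, the ratio $A_{\ka\nu}/|X|$ is equal to
\begin{equation}\label{Abar}
\bar A_{\ka\nu}=
q^{-(n-2m)|\ka|-m|\nu|-\langle\ka',\ka'-\nu'\rangle}\,
\frac{\displaystyle\qb{m-\nu'_1}{m-\ka'_1}\qb{n-\ka'_1-\nu'_1}{m-\ka'_1}}
{\displaystyle\qb nm}\,
\prod_{i\ge1}\qb{\ka'_i-\nu'_{i+1}}{\ka'_i-\ka'_{i+1}}.
\end{equation}
In particular it does not depend on $\ell$.
\end{Pro}

\begin{proof}
For a rectangle $(\ell^a)$ the product in Lemma~\ref{count} telescopes:
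\[
\binom{(\ell^a)}{\ka}=
\frac{q^{a|\ka|-\langle\ka',\ka'\rangle}\,s_r(a)}
{\prod_i[\ka'_i-\ka'_{i+1}]!}.
\]
Counting nested pairs of submodules in two ways, we obtain
\begin{align*}
\frac{\cont{\ka}{\phi}{\Phi}}{|X|}
&=\binom{\phi}{\ka}\bigg/\binom{\Phi}{\ka}
=q^{-(n-m)|\ka|}\,\frac{s_r(m)}{s_r(n)},\\
\cont{\nu}{\ka}{\phi}
&=\binom{\phi}{\ka}\binom{\ka}{\nu}\bigg/\binom{\phi}{\nu}\\
&=q^{m|\ka|-m|\nu|-\langle\ka',\ka'-\nu'\rangle}\,
\frac{[m-k]!}{[m-r]!}\prod_{i\ge1}
\frac{[\ka'_i-\nu'_{i+1}]!}{[\ka'_i-\nu'_i]!\,[\ka'_i-\ka'_{i+1}]!}.
\end{align*}
Since $\prod_{i\ge1}[\ka'_i-\nu'_i]!=[r-k]!\prod_{i\ge1}
[\ka'_{i+1}-\nu'_{i+1}]!$, the factorials in the last line combine to
\[
\qb{m-k}{m-r}\prod_{i\ge1}\qb{\ka'_i-\nu'_{i+1}}{\ka'_i-\ka'_{i+1}}.
\]
It remains to apply Lemma~\ref{transversal} and the identity
\[
\frac{s_r(m)}{s_r(n)}\cdot\frac{s_k(n-m)}{s_k(n-r)}
=\qb{n-r-k}{m-r}\bigg/\qb nm. \qedhere
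\]
\end{proof}

\section{Passage to $\Scal(\Gr(m,n,F))$}\label{sec:limit}

\subsection{Lifting the operators}
Give $\Gr(m,n,F)$ its $\GL_n(\OO)$-invariant probability measure. For a
subspace $x\in\Gr(m,n,F)$, let $\tilde x\simeq(F/\OO)^m$ be its image in
$(F/\OO)^n$. For $\la,\ka\in\La_m$, define $\bar\gb_\la$ and $\bar\cb_\ka$ to
be the integral operators with kernels
\[
\bar\gb_\la(x,y)=\one_{\tilde x\cap\tilde y\simeq\OO_\la},\qquad
\bar\cb_\ka(x,y)=\#\{u\subset\tilde x\cap\tilde y:\ \tau(u)=\ka\}.
\]

Identify $E$ with the $\m^\ell$-torsion of $(F/\OO)^n$, and put
$x_\ell=\tilde x\cap E\in X$. The map $x\mapsto x_\ell$ is reduction modulo
$\m^\ell$. Its fibers have measure $1/|X|$, and every locally constant function
or kernel factors through it for large $\ell$. Send the operator on $\C(X)$
with matrix $K$ to the integral operator with kernel $|X|\,K(x_\ell,y_\ell)$.
This defines an injective multiplicative linear map
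$j_\ell:\HH_\phi\to\HH_m$, and $\HH_m$ is the increasing union of the images.

The module $\tilde x\cap\tilde y$ has $\m^\ell$-torsion $x_\ell\cap y_\ell$,
and the two coincide if either is killed by $\m^{\ell-1}$. Consequently
\begin{equation}\label{lift}
\bar\gb_\la=\frac{j_\ell(\gb_\la)}{|X|}\quad(\ell>\la_1),\qquad
\bar\cb_\ka=\frac{j_\ell(\cb_\ka)}{|X|}\quad(\ell\ge\ka_1).
\end{equation}
As $|X|=\binom{\Phi}{\phi}$, these are the normalized operators of \cite{BO2}.

\subsection{The main theorem}

\begin{The}[Bader--Onn]\label{main}
The minimal idempotents of $\HH_m$ form a basis
$\{\bar\eb_\nu\}_{\nu\in\La_m}$, where $\bar\eb_\nu=j_\ell(\eb_\nu)$ for every
$\ell\ge\nu_1$. For all $\la,\ka\in\La_m$,
\begin{align*}
\bar\gb_\la&=\sum_{\substack{\ka\in\La_m\\ \ka\ge\la\ge\m\ka}}
(-1)^{|\ka|-|\la|}q^{n(\ka)-n(\la)}
\prod_{i\ge1}\qb{\ka'_i-\ka'_{i+1}}{\ka'_i-\la'_i}\;\bar\cb_\ka,\\
\bar\cb_\ka&=\sum_{\nu\le\ka}
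\frac{\cont{\nu}{\ka}{\phi}\,\avoid{\ka}{\nu}}{\binom{\Phi}{\phi}}\;\bar\eb_\nu
=\sum_{\nu\le\ka}\bar A_{\ka\nu}\,\bar\eb_\nu ,
\end{align*}
where $\bar A_{\ka\nu}$ is given by \eqref{Abar}, and the middle expression may
be computed at any level $\ell\ge\ka_1$. The transition matrix from the
geometric elements to the idempotents is the product of these two matrices.
\end{The}

\begin{proof}
Take $\ell>\la_1$. Every $\ka\in\La_m$ with $\ka\ge\la\ge\m\ka$ has
$\ka_1\le\la_1+1\le\ell$, so the first formula follows from
Proposition~\ref{gc} and \eqref{lift}. Theorem~\ref{ce},
Proposition~\ref{closed} and \eqref{lift} give
\[
\bar\cb_\ka=\sum_{\nu\le\ka}\bar A_{\ka\nu}\,j_\ell(\eb_\nu)
\qquad(\ell\ge\ka_1).
\]
This system is triangular and invertible, and neither its coefficients nor its
left side depends on $\ell$. Hence $\bar\eb_\nu=j_\ell(\eb_\nu)$ does not
depend on $\ell\ge\nu_1$, and the second formula holds. The $\bar\eb_\nu$ are
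nonzero, pairwise orthogonal idempotents which span $\HH_m$, so they are
exactly its minimal idempotents.
\end{proof}

\begin{Rem}
The final statement in the arXiv version of \cite{BO2} contains two misprints,
which are corrected above. In the first formula $\nu$ is printed for the
summation index $\ka$. In the second, the lower entry in the product is printed
as $\ka'_i-\nu'_i$, whereas the corollary in \S4.2 of that paper has the
correct entry, $\ka'_i-\ka'_{i+1}$ in the present notation. As a check, take
$m=2$ and $\ka=(1,1)$. The kernel of $\bar\cb_\ka$ is the indicator of
$x\equiv y \pmod{\m}$, so each of its three coefficients must be
$1/|\Gr(2,n,\Fq)|$. Formula \eqref{Abar} gives this value, while the printed
one has an extra factor $1+q^{-1}$ at $\nu=(1)$.
\end{Rem}

\section{Related remarks and a problem}\label{sec:remarks}

Since $\HH_\phi\simeq\prod_{\nu\le\phi}\C$, the proof recovers Hill's theorem
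that $\Scal(\Gr(m,n,F))$ is multiplicity free with constituents indexed by
$\La_m$. It also supplies an explicit nonzero vector in each constituent:
$\eb_\nu f_\nu=f_\nu$, so the character sum $f_\nu$ lies in the one labeled
$\nu$.

Bader and Onn \cite{BO2} ask for a similar theory for the symplectic group
acting on Lagrangian submodules. The present argument suggests a more specific
question.

\begin{Prob}
Find an analog of Lemma~\ref{key} for the average over the Lagrangian
submodules which contain a given isotropic submodule.
\end{Prob}

\end{document}
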